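\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CSP}{\#\mathsf{CSP}}
\newcommand{\NR}{\#\mathsf{NoRepeatCSP}}
\newcommand{\BIS}{\#\mathsf{BIS}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\EQ}{\mathsf{EQ}}
\newcommand{\NAND}{\mathsf{NAND}}
\newcommand{\OR}{\mathsf{OR}}
\newcommand{\XOR}{\mathsf{XOR}}
\newcommand{\IM}{IM_2}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ab}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\tr}{{\mathsf T}}

\begin{document}
\title{Optimal degree bounds in the approximation trichotomy for Boolean counting Constraint Satisfaction Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Galanis, Goldberg and Yang proved that, for every Boolean constraint language $\Gamma$ and every sufficiently large degree bound $\Delta$, counting satisfying assignments is in FP, or $\BIS$-equivalent, or $\NP$-hard to approximate within an exponential factor. They gave no bound on how large $\Delta$ must be. We determine this up to an absolute constant factor, in terms of the maximum arity $k$ of $\Gamma$. The trichotomy holds (i) for $\Delta\ge Ck/\log k$ if a constraint may repeat variables, and (ii) for $\Delta\ge C2^{k/2}$ if it may not. Unless $\NP=\RP$, neither bound can be improved except in the value of $C$.
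\end{abstract}

\section{Introduction}

An instance of a Boolean counting \emph{Constraint Satisfaction Problem} (CSP) applies relations from a fixed language $\Gamma$ to tuples of Boolean variables, and the task is to count the satisfying assignments. We write $\CSP_\Delta(\Gamma)$ for this problem when no variable occurs more than $\Delta$ times. We write $\NR_\Delta(\Gamma)$ when, in addition, the variables of each constraint are distinct, as they are in spin systems on hypergraphs.

For exact counting, the degree bound is irrelevant once $\Delta\ge3$: Cai, Lu and Xia~\cite{CLX} showed that $\CSP_\Delta(\Gamma)$ obeys the dichotomy of Creignou and Hermann~\cite{CH}. For approximate counting without a degree bound, Dyer, Goldberg and Jerrum~\cite{DGJ} found three classes of languages. Affine languages are tractable. The other languages contained in a class called $\IM$ are equivalent to $\BIS$, the problem of counting independent sets in bipartite graphs. All remaining languages are intractable. Dyer, Goldberg, Jalsenius and Richerby~\cite{DGJR} studied bounded degree when both constant relations are available, and Galanis and Goldberg~\cite{GG} treated a single symmetric relation. Galanis, Goldberg and Yang~\cite{GGY} then proved the trichotomy for every $\Gamma$, with or without repeats, for all $\Delta$ beyond some $\Delta_0(\Gamma)$. They do not estimate $\Delta_0$. Their proof symmetrises a relation of arity $k$ by applying it in all orders, which alone costs degree $k!$.

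Good bounds are known for particular relations. Let $\NAND_k$ be the relation that forbids only the all-ones $k$-tuple, so that $\NR_\Delta(\{\NAND_k\})$ counts independent sets in $k$-uniform hypergraphs. Bez\'akov\'a et al.~\cite{BGGGS} proved that approximation is hard for $\Delta\ge5\cdot2^{k/2}$, and Hermon, Sly and Zhang~\cite{HSZ} gave an FPRAS when $\Delta$ is at most a small constant times $2^{k/2}$. Galanis, Guo and Wang~\cite{GGW} proved an analogous hardness result for hypergraph colourings. These examples show that the recent counting local lemma of Liu, Wang, Yin, Zhang and Zhou~\cite{LWYZZ} is tight. They leave open whether some other relation remains tractable up to a far larger degree. We show that this does not happen.

\begin{theorem}\label{thm:simple}
There is an absolute constant $C$ such that, for every Boolean constraint language $\Gamma$ of arity at most $k$, where $k\geq 2$, the trichotomy of~\cite{GGY} holds for $\CSP_\Delta(\Gamma)$ when $\Delta\ge Ck/\log k$, and for $\NR_\Delta(\Gamma)$ when $\Delta\ge C2^{k/2}$. Unless $\NP=\RP$, both bounds are optimal up to the value of $C$.
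\end{theorem}

So, up to a constant factor in the degree, $\NAND_k$ is the last of the intractable relations of arity $k$ to become hard. Also, although repeated variables do not change the classification, they change the degree at which it takes effect by an exponential amount. We do not determine the best constant $C$, which is open even for hypergraph independent sets, or the threshold of each individual language.

\section{Definitions and Statement of Main Result}

A \emph{constraint language} $\Gamma$ is a set of relations $R\subseteq\{0,1\}^r$, which we identify with their indicator functions. The \emph{degree} of a variable in an instance $I$ is its number of occurrences, counted with multiplicity, and the degree of $I$ is the largest degree of a variable. The instance is \emph{repeat-free} if no constraint contains a variable twice. Let $Z_I$ be the number of satisfying assignments. For $c>1$, the problem $\CSP_{\Delta,c}(\Gamma)$ takes an $n$-variable instance of degree at most $\Delta$ and asks for $\widehat Z$ with $c^{-n}Z_I\le\widehat Z\le c^nZ_I$. Its restriction to repeat-free instances is $\NR_{\Delta,c}(\Gamma)$.

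A relation is \emph{affine} if it is the solution set of a linear system over $\mathrm{GF}(2)$. It is in $\IM$ if it is a conjunction of predicates $x_i$, $\neg x_i$ and $x_i\Rightarrow x_j$. Equivalence to $\BIS$ refers to the approximation-preserving (AP) reductions of~\cite{DGGJ}. Theorem~\ref{thm:simple} summarises the next two statements, which are proved in Section~\ref{sec:main}.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for every $k\ge2$ and every Boolean constraint language $\Gamma$ of arity at most $k$.
\begin{enumerate}
\item If all relations in $\Gamma$ are affine, then $Z_I$ is computable in polynomial time.
\item Otherwise, if $\Gamma\subseteq\IM$, then $\CSP_\Delta(\Gamma)$ is $\BIS$-equivalent for $\Delta\ge Ck/\log k$, and $\NR_\Delta(\Gamma)$ is $\BIS$-equivalent for $\Delta\ge2k+1$.
\item Otherwise, there is $c>1$ such that $\CSP_{\Delta,c}(\Gamma)$ is $\NP$-hard for $\Delta\ge Ck/\log k$, and $\NR_{\Delta,c}(\Gamma)$ is $\NP$-hard for $\Delta\ge C2^{k/2}$.
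\end{enumerate}
\end{theorem}

Item 1 is from~\cite{CH}. Optimality follows quickly from known algorithms.

\begin{theorem}\label{thm:opt}
The language $\Gamma=\{\NAND_k\}$ falls under Item 3. There is an FPRAS for $\CSP_\Delta(\Gamma)$ if $\Delta\le k/(5\log_2k)$, and for $\NR_\Delta(\Gamma)$ if $\Delta\le c_02^{k/2}$, where $c_0>0$ is an absolute constant.
\end{theorem}

\section{Overview of the Proof of Theorem~\ref{thm:main}}

The difficult part is Item 3 without repeats. The reductions of~\cite{GG,GGY} build gadgets that nearly fix the value of a variable, or nearly force two variables to agree. This is affordable when a relation forbids a polynomially large fraction of all tuples. But a relation may forbid only a $2^{-k}$ fraction, and then $2^{k/2}$ constraints barely affect any single variable. We therefore store each bit of the reduction in the \emph{phase} of a large gadget, as in~\cite{DFJ,Sly,SS,GSV}. The obstacle is that, for an arbitrary relation, we cannot compute the phases. The proof has three parts, none of which needs to know what they are.

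First, we show that more than one phase exists at degree $O(2^{k/2})$ (Section~\ref{sec:coex}). As in~\cite{BGGGS}, we split each constraint into two blocks of $k/2$ variables. We place the blocks on a bipartite expander and find a statistic that avoids an interval of values. We then add vertices one at a time and stop when this statistic jumps. Tuning a gadget to a first-order transition in this way is an idea used by Goldberg and Jerrum~\cite{GJ} for the Potts model.

Second, we find a gadget of degree $O(k^4)$ in which two variables are negatively correlated (Section~\ref{sec:sign}). The correlation may be tiny, and only its sign matters. The key is that permutations moving at most three coordinates suffice to isolate one forbidden pattern, up to complementation.

Third, we combine these two facts (Section~\ref{sec:engine}). By the theorems of Ramsey and de Finetti, some blocks of the large gadget behave as independent samples from a random distribution. We reweight this distribution until it has just two values, and use the negative correlation to encode \textsc{Max-Cut}. It may be that every gadget pushes a variable in the same direction. We therefore attach some gadgets \emph{before} tuning, so that we can push the other way by removing them.

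Section~\ref{sec:eq} treats the relations for which pinning or equality is affordable. With repeats this covers all relations, because identifying variables reduces the arity to about $\frac1{10}\log_2 k$ at a cost of $O(k/\log k)$ in the degree.

\section{Realising functions and cut pairs}\label{sec:real}

A \emph{gadget} is an instance with a list of distinct variables, called \emph{terminals}. Its \emph{function} maps an assignment of the terminals to its number of satisfying extensions. Gadgets are repeat-free unless we say ``with repeats''. This section applies to both settings.

\begin{definition}
A language \emph{$d$-realises} $h:\{0,1\}^r\to\mathbb R_{\ge0}$ if $h$ is a limit of positive multiples of functions of gadgets of degree at most $d$. An \emph{$\eta$-copy} of $h$ is a non-negative function that differs from $h$ by at most $\eta$ everywhere.
\end{definition}

Limits of $d$-realisable functions are $d$-realisable. We may also apply realisable functions to tuples of distinct variables, multiply them, and sum out variables. By continuity the result is realisable, and degrees add only at shared variables. We view binary functions as $2\times2$ matrices. The matrix product $MM'$ is series composition, and the entrywise product $M\circ M'$ is parallel composition. Note that if $M$ is $d$-realisable, then all matrix powers of $M$ are $2d$-realisable.

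Fix $\gamma>0$ such that it is $\NP$-hard to estimate the size $\mathrm{mc}(G)$ of a maximum cut of an $n$-vertex cubic graph $G$ within $\pm\gamma n$~\cite{BK}. Let $\Sigma=\{0,1\}^r$, let $V:\Sigma^3\to\mathbb R_{\ge0}$ be non-zero, and let $L:\Sigma^2\to\mathbb R_{>0}$ be symmetric. Put a $\Sigma$-valued variable on each half-edge of $G$, a factor $V$ on each vertex and a factor $L$ on each edge. Let $Z_G(V,L)$ be the sum, over all assignments, of the product of the factors.

\begin{definition}
$(V,L)$ is a \emph{cut pair} if there are $A>0$ and $\rho>1$ such that every $n$-vertex cubic graph $G$ satisfies
$|\ln Z_G(V,L)-n\ln A-\mathrm{mc}(G)\ln\rho|\le\frac{\gamma}{2}n\ln\rho$.
\end{definition}

\begin{lemma}\label{lem:cut}
Every cut pair $(V,L)$ has a \emph{tolerance} $\epsilon>0$ with the following property. If $\Gamma$ $d$-realises $\epsilon$-copies of $V$ and $L$, then $\NR_{2d,c}(\Gamma)$ is $\NP$-hard for some $c>1$. With repeats, the same holds for $\CSP_{2d,c}(\Gamma)$.
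\end{lemma}
\begin{proof}
Take gadgets whose functions, after scaling, are $2\epsilon$-copies $V',L'$. Since $L$ is positive, replacing $L$ by $L'$ changes $Z_G$ by a factor $e^{O(\epsilon n)}$. Now replace $V$ by $V'$, one vertex at a time. The rest of the graph acts on that vertex as a positive function whose values are within a factor $(\max L'/\min L')^3$ of each other. So each replacement changes the sum by a factor $1+O(\epsilon)$. The implied constants depend only on $V$ and $L$, and we choose $\epsilon$ so that the total factor is within $\rho^{\pm\gamma n/4}$.

Gluing the gadgets along $G$ gives an instance of degree at most $2d$ with $O(n)$ variables. Its count is $Z_G(V',L')$ times the $n$-th power of a fixed constant. For $c$ close enough to $1$, an approximation to this count determines $\mathrm{mc}(G)$ within $\pm\gamma n$.
\end{proof}

\section{Notation and results from the literature}

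\subsection{Notation}
Let $\chi(x)=(-1)^x$ and $\chi_S(x)=\prod_{i\in S}\chi(x_i)$. The complement of a tuple $x$ is $\bar x$, its Hamming weight is $|x|$, and $e_i$ is the $i$-th unit vector. A \emph{layer} is the set of tuples of one weight. The relations $\delta_0,\delta_1,\EQ,\XOR$ are $\{0\}$, $\{1\}$, $\{00,11\}$ and $\{01,10\}$, and $\OR_t$ forbids only the all-zeros $t$-tuple. A relation is \emph{self-dual} if it is closed under complementation.

For a non-empty $R\subseteq\{0,1\}^k$, let $F=\{0,1\}^k\setminus R$ be the set of \emph{forbidden} tuples and let $p=|F|/2^k$. Given a coordinate $i$, count the assignments to the other coordinates according to the values at $i$ that extend them to a tuple of $R$. Let $a_i$ count those allowing only $0$, let $b_i$ count those allowing only $1$, and let $c_i$ count those allowing both. The coordinate is \emph{rigid} if $c_i=0$. It is \emph{soft} if $c_i>0$ and $a_i+b_i>0$.

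\subsection{Boolean relations}
A relation is affine iff it is closed under $x\oplus y\oplus z$, and it is in $\IM$ iff it is closed under $\wedge$ and $\vee$ (see~\cite[Lemmas 21 and 23]{GGY}). We need the following qualitative result only for arity at most $12$.

\begin{lemma}[\cite{GGY}]\label{lem:GGY}
If $R$ is neither affine nor in $\IM$, then for some $d$ it $d$-realises a binary function $g$ with $g_{00}+g_{11}>0$, $\min\{g_{00},g_{11}\}<\sqrt{g_{01}g_{10}}$ and $\max\{g_{00},g_{11}\}\le\sqrt{g_{01}g_{10}}$.
\end{lemma}
In the terminology of~\cite{GGY}, Theorem 17 and the proof of Lemma 54 show that $R$ simulates a hard function, and Lemma 25 turns a simulation into gadgets. The degrees of these gadgets may grow with the accuracy, so in this lemma, and in Lemma~\ref{lem:qual} below, we allow $d=\infty$. This is harmless, because we will only use one fixed accuracy.

\begin{lemma}\label{lem:iso}
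If $0<p<1$, then some coordinate has $a_i+b_i>0$ and $c_i/(a_i+b_i)\le k/p$. If $p\le2^{-k/4}$, the bound improves to $2/p$.
\end{lemma}
\begin{proof}
The number of hypercube edges between $R$ and $F$ is $\sum_i(a_i+b_i)$. By the edge-isoperimetric inequality~\cite{Hart}, it is at least $|S|\log_2(2^k/|S|)$ for $S\in\{R,F\}$. So it is at least $\min\{|R|,|F|\}\ge p|R|$, and at least $k|F|/4$ when $p\le2^{-k/4}$. Finally, $c_i\le|R|/2\le2^{k-1}$.
\end{proof}

\subsection{Exchangeability}
We use Ryll-Nardzewski's form of de Finetti's theorem~\cite[Theorem 1.1]{Kal}. Suppose that an infinite sequence of random variables takes values in a finite set $\Omega$, and that for each $r$ all increasing $r$-tuples of them have the same law. Then this law is $\int\mu^{\otimes r}\,d\nu(\mu)$, for one probability measure $\nu$ on the distributions on $\Omega$.

\begin{lemma}\label{lem:ramsey}
Let $\theta>0$. Suppose that, for arbitrarily large $n$, we are given $\Omega$-valued random variables $X_1,\dots,X_n$ and $\phi:\Omega\to\{0,1\}$ with $\Var(\frac1n\sum_i\phi(X_i))\ge\theta$. Then there is a measure $\nu$, not a point mass, such that each $\int\mu^{\otimes r}d\nu$ is a limit of laws of $r$-tuples of the $X_i$ with distinct indices.
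\end{lemma}
\begin{proof}
Passing to a subsequence, assume that $\phi$ is fixed. Let $f=\frac1n\sum_i\phi(X_i)$. The covariances of the $\phi(X_i)$ with $f$ average to $\Var f$, so at least $\theta n/2$ of them are at least $\theta/2$. Keep only these indices. By Cauchy--Schwarz, the average of $\phi(X_i)$ over any set of them has variance at least $\theta^2/4$.

Given $r$, take $n$ large. Ramsey's theorem gives $2r$ kept indices whose increasing $r$-tuples all have laws within total variation distance $1/r$ of each other. Among the first $r$ of these indices the same is true of $j$-tuples for each $j\le r$, since we can pad with the last $r$ indices. Let $r\to\infty$ along a subsequence on which all finite-dimensional laws converge. The theorem above applies to the limit. The variance bound passes to the limit and gives $\Var_\nu(\mathbb E_\mu\phi)\ge\theta^2/4$.
\end{proof}

\section{Relations with a soft coordinate exhibit phase coexistence}\label{sec:coex}

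\begin{definition}
$R$ has \emph{$(m,D)$-coexistence} if, for every $g:\{0,1\}^m\to[\frac14,1]$, there is $\theta>0$ such that the following exist for arbitrarily large $n$:
\begin{itemize}
\item a satisfiable repeat-free instance over $\{R\}$ of degree at most $D$;
\item disjoint $m$-tuples of its variables, called \emph{blocks}, of which $n$ are designated as \emph{ports} $X_1,\dots,X_n$;
\item a function $\phi:\{0,1\}^m\to\{0,1\}$ with $\Var(\frac1n\sum_i\phi(X_i))\ge\theta$.
\end{itemize}
Here a satisfying assignment is drawn with probability proportional to the product of $g$ over all blocks.
\end{definition}

We give two constructions. In their proofs, $o(1)$ refers to $n\to\infty$ with $R$ fixed.

\begin{lemma}\label{lem:half}
Let $k$ be even and $q=2^{k/2}$. If $1\le|F|\le q/200$, then $R$ has $(k/2,O(q))$-coexistence.
\end{lemma}
\begin{proof}
Split each $k$-tuple into a left and a right \emph{pattern} of length $k/2$. For a pattern $\ab$ on either side, let $N(\ab)$ be the set of patterns on the other side that form a forbidden tuple with it. Call $\ab$ \emph{safe} if $N(\ab)=\emptyset$. On each side, the total $g$-weight of the unsafe patterns is at most $4/199$ times that of the safe ones. Fix $(\ab,\bb)\in F$.

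Let $D=C_1q$ for a large absolute integer $C_1$, let $n$ be a large multiple of $2D$, and let $s=n/(2D)$. Take a bipartite graph with $n$ vertices on each side and maximum degree at most $D$, in which any $s$ vertices on one side have at least $n/10$ neighbours. Such a graph exists, since a union of $D$ random perfect matchings fails with probability at most
\[2\binom ns\binom n{\lfloor n/10\rfloor}10^{-sD}\le2(2eD)^se^{0.33n}10^{-n/2}<1.\]
Put a block on each vertex and a constraint $R$ on each edge. Let $I_j$ be the instance induced by all left blocks and the first $j$ right blocks, and let $\Pr_j$ be its $g$-weighted distribution. Let $B$ be the set of right blocks whose pattern is in $N(\ab)$.

\medskip\noindent\textbf{Claim.} \emph{Uniformly in $j$, $\Pr_j(s\le|B|\le2s)=o(1)$.}\medskip

Reveal the positions and patterns of all unsafe left blocks with pattern other than $\ab$, and of all unsafe right blocks with pattern outside $N(\ab)$. Given the right side, the left blocks are independent, and each is unsafe with probability at most $4/199$. So with probability $1-o(1)$ at most $n/20$ left blocks are revealed. Condition on any such outcome.

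Call an unrevealed block \emph{occupied} if it is unsafe. The only remaining interaction is that occupied blocks are not adjacent. Relative to being safe, an occupied left block has a common weight $\lambda\in[1/(4q),5/q]$. An occupied right block $v$ has a weight $\lambda_v\in[0,1]$ that depends on its revealed neighbours. Summing out the left side, a set $B$ has weight proportional to
\[w(B)=(1+\lambda)^{-\partial B}\prod_{v\in B}\lambda_v,\]
where $\partial B$ is the number of unrevealed neighbours of $B$. Write $\sum_v\lambda_v=ys$ and $\lambda n=\ell s$, so that $\ell\ge C_1/2$. The total weight is at least $w(\emptyset)=1$. It is also at least $(1+\lambda)^{-n}\prod_v(1+\lambda_v)\ge e^{(y/2-\ell)s}$.

If $|B|\ge s$, then $\partial B\ge n/20$, so $(1+\lambda)^{-\partial B}\le e^{-\ell s/40}$. For $s\le t\le2s$, we have $\sum_{|B|=t}\prod_{v\in B}\lambda_v\le(ys)^t/t!\le(e\max\{y,1\})^{2s}$. So the conditional probability in the claim is at most
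\[(s+1)\bigl[(4e\ell)^2e^{-\ell/40}\bigr]^s\ \text{ if }y\le4\ell,\qquad(s+1)\bigl[(ey)^2e^{-y/4}\bigr]^s\ \text{ if }y>4\ell.\]
For large $C_1$ both bounds are at most $(s+1)2^{-s}$, which proves the claim.

\medskip
Now consider $I_n$. If $|B|<s$, then more than $n/2$ left blocks have no neighbour in $B$. Given the right side, each of them independently has pattern $\ab\in N(\bb)$ with probability at least $1/(4q)$. So with probability $1-o(1)$, at least $n/(16q)>2s$ of them do. By the claim, with probability $1-o(1)$ either $|B|>2s$ or more than $2s$ left blocks have patterns in $N(\bb)$. Exchanging the sides if necessary, we may assume that $\Pr_n(|B|>2s)\ge1/4$.

Let $j$ be the first index with $\Pr_j(|B|>2s)\ge1/4$, so $j>2s$. Adding a right block changes $|B|$ by at most one. It changes the probability of any event on the earlier blocks by a factor of at most $2$, since its safe patterns are always available. Hence $\Pr_{j-1}(|B|\ge2s)\ge1/8$. The claim gives $\Pr_{j-1}(|B|<s)\ge3/4-o(1)$. Thus $|B|/(j-1)$ has variance at least $1/(64D^2)$ in $I_{j-1}$. Take the right blocks as ports and let $\phi$ be the indicator of $N(\ab)$.
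\end{proof}

\begin{lemma}\label{lem:bit}
If coordinate $i$ is soft, then $R$ has $\bigl(1,O(k+c_i/(a_i+b_i))\bigr)$-coexistence.
\end{lemma}
\begin{proof}
By symmetry assume that $a_i\ge b_i$, and let $\ell=\ln(1+a_i/c_i)\le k$. Let $d=\lceil C_2\max\{1,\ell\}\rceil$ for a large absolute constant $C_2$. A \emph{check} on $x=(x_1,\dots,x_d)$ consists of $d$ constraints. The $j$-th has $x_j$ in position $i$, and they share $k-1$ new variables in the other positions. Its function is $c_i+a_i\mathbf 1\{x=\mathbf 0\}+b_i\mathbf 1\{x=\mathbf 1\}$. After dividing by $c_i$, it takes values in $[1,e^\ell]$, equals $e^\ell$ at $\mathbf 0$, and equals $1$ unless $x$ is constant.

Take $n$ variables as the blocks and ports, where $d\mid n$. Put checks on the parts of $\lceil2d/\ell\rceil$ independent random partitions of them into $d$-sets. The degree is as stated, and the number $J$ of checks lies in $[2n/\ell,3n/\ell]$. Let $Y$ be the number of ports with the minority value. Fix an assignment with $Y\ge n/20$ and let $t=\lceil n/(200\ell)\rceil$. The probability that at least $t$ checks are all-zero is at most
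\[\binom Jt0.95^{dt}\le(600e\cdot0.95^d)^t\le3^{-n},\]
and the same holds for all-one. So we can fix the partitions such that every assignment with $Y\ge n/20$ is constant on at most $n/(100\ell)$ checks. The checks then multiply its weight by at most $e^{n/100}$.

Let $\Pr_j$ be the $g$-weighted distribution with the first $j$ checks. Under $\Pr_0$ the ports are independent with a common mean in $[\frac15,\frac45]$, so $\Pr_0(Y\le n/10)\le2e^{-n/50}$ by Hoeffding's inequality. Therefore $\Pr_j(n/20\le Y\le n/10)\le2e^{-n/100}$ for all $j$. Comparison with the all-zero assignment gives $\Pr_J(Y\ge n/20)\le e^{n/100}5^ne^{-2n}=o(1)$.

Let $j$ be the first index with $\Pr_j(Y\le n/10)\ge1/4$. Then $\Pr_{j-1}(Y>n/10)\ge3/4$ and $\Pr_{j-1}(Y<n/20)\ge e^{-\ell}/4-o(1)$. So under $\Pr_{j-1}$ the variance of the fraction of ones is bounded away from zero.
\end{proof}

\section{Relations with few forbidden tuples realise a negative correlation}\label{sec:sign}

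The determinant of a binary function has the same sign as the covariance of its two variables.

\begin{theorem}\label{thm:sign}
Let $k$ be sufficiently large and $0<p\le k^{-7}$. Then $R$ $O(k^4)$-realises a matrix $M$ with $\det M<0$, all of whose entries are $1-O(k^{-4})$.
\end{theorem}
\begin{proof}
For a coordinate $i$ and an assignment $z$ to the others, let $z^0,z^1$ be the two extensions of $z$. Put
\[\kappa_i(z)=F(z^0)+F(z^1),\qquad\partial_i(z)=F(z^0)-F(z^1),\qquad U_i=\{z:\kappa_i(z)>0\}.\]

\noindent\textbf{Case 1.} \emph{There are $i$, $z$ and a transposition $\tau$ of $[k]\setminus\{i\}$ with $\partial_i(z)\ne0$ and $\tau z\notin U_i$.}

Fix this $i$ and drop it from the notation. Let $A(z)$ be the set of permutations $\sigma$ of $[k]\setminus\{i\}$ that move at most three coordinates and satisfy $\sigma z\notin U$. Among the $z$ with $\partial(z)\ne0$, choose $z^*$ with $|A(z^*)|$ largest. Then $A(z^*)\neq\emptyset$. A $3$-cycle acts on a given binary tuple as the identity or as a transposition, so $A(z^*)$ contains a transposition $(u\,v)$. Let
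\[V^*=\{z:\partial(z)\ne0,\ A(z)\supseteq A(z^*)\}.\]
Every $z\in V^*$ lies in $U$ and has $A(z)=A(z^*)$, so $z_u\ne z_v$.

\smallskip\noindent\textbf{Fact 1.} \emph{$V^*\subseteq\{z^*,\overline{z^*}\}$.}
For $z\in V^*$, the tuple $z\oplus z^*$ has equal entries at $u$ and $v$. Suppose that its entry at some $t$ is different. Then one of $z,z^*$ is fixed by $(u\,t)$ and the other by $(v\,t)$. Consider the permutations $\sigma$ of $\{u,v,t\}$ with $\sigma z\in U$. They are exactly those with $\sigma z^*\in U$. This set contains the identity and is closed under right multiplication by $(u\,t)$ and $(v\,t)$. So it contains $(u\,v)$, a contradiction.

\smallskip\noindent\textbf{Fact 2.} \emph{If $\partial(\overline{z^*})=\partial(z^*)$, then there are a coordinate $l$ and a tuple $y$ with $|y|=|z^*|$ and $\kappa_l(y)\ne\kappa_l(\bar y)$.}
Suppose not. Then the function $x\mapsto F(x)-F(\bar x)$ sums to zero on each edge between the layers $|z^*|$ and $|z^*|+1$ of $\{0,1\}^k$. These edges form a connected graph, so the function is a constant $\omega$ on the first layer and $-\omega$ on the second. If $\omega\ne0$, one of the two layers lies in $F$. Then $U$ contains all tuples of weight $|z^*|$, contradicting $A(z^*)\ne\emptyset$. If $\omega=0$, then $\partial(\overline{z^*})=-\partial(z^*)\neq0$, which is also a contradiction.

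\smallskip
We now build the gadget. Start with one constraint that has $x$ in position $i$ and the variables $z$ elsewhere. For each $\sigma\in A(z^*)$, add $2k$ constraints on $\sigma z$, each with a new variable in position $i$. After scaling, these weight $z$ by
\[w(z)=\prod_{\sigma\in A(z^*)}\bigl(1-\kappa(\sigma z)/2\bigr)^{2k}.\]
This is $1$ on $V^*$, and at most $2^{-2k}$ at all other $z$ with $\partial(z)\ne0$.

If $\overline{z^*}\in V^*$ and $\partial(\overline{z^*})=\partial(z^*)$, add one more constraint using Fact 2. It has a new variable in position $l$, and the variables $z$ in an order that takes $z^*$ to $y$. After including its factor in $w$, the numbers $w(z^*)$ and $w(\overline{z^*})$ are distinct elements of $\{0,\frac12,1\}$.

Put $S_0=\sum_zw(z)\partial(z)$ and $S_t=\sum_zw(z)\partial(z)\chi(z_t)$. In every case, the contributions of $V^*$ to $S_u$ and $S_v$ are opposite and have absolute value at least $\frac12$. All other tuples contribute at most $2^{-k}$ in total. So $|S_0|\le3$, and $S_t\ge\frac13$ for some $t\in\{u,v\}$.

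The joint weight $W(z,x)=w(z)(1-F(z^x))$ lies in $[0,1]$. It equals $1$ outside a fraction $O(k^3p)=O(k^{-4})$ of the pairs $(z,x)$. The covariance of $\chi(x)$ and $\chi(z_t)$ under $W$ has the sign of
\[-S_t\sum W+S_0\sum W\chi(z_t)\le-\tfrac13\,2^{k-1}+O(k^{-4})\,2^k<0.\]
Take $x$ and $z_t$ as terminals and divide the marginal of $W$ by $2^{k-2}$ to obtain $M$.

\medskip\noindent\textbf{Case 2.} \emph{There are no such $i,z,\tau$.} Equivalently:
\begin{quote}
$(*)$ If both ends of an edge in direction $i$ are in $R$, and $\tau$ is a transposition fixing $i$, then the ends of its image under $\tau$ are both in $R$ or both in $F$.
\end{quote}
Call $x$ \emph{good} if $x$ and all its images under transpositions are in $R$.

\smallskip\noindent\textbf{Fact 3.} \emph{If $x$ is good and non-constant and $x'=x\oplus e_i\in R$, then $x'$ is good.}
Transpositions fixing $i$ are covered by $(*)$. A transposition $(i\,u)$ fixes $x'$ unless $x_u=x_i$. In that case choose $v$ with $x_v\ne x_i$. By symmetry, say that $x$ is $001$ and $x'$ is $101$ on $(i,u,v)$. We must show that $011$ is in $R$. Now $100$ is in $R$ as $x$ is good, and $110=(u\,v)x'$ is in $R$ by the first sentence. These form an edge in direction $u$, whose image under $(i\,v)$ has ends $001$ and $011$. So $(*)$ gives the fact.

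\smallskip
Consider a layer $j$ with $|k-2j|\le2\sqrt k$. It has $\Omega(2^k/\sqrt k)$ tuples, while at most $2k^2|F|$ tuples are not good or have a neighbour in $F$. By Fact 3, some edge between layers $j$ and $j+1$ therefore has two good ends. Take another edge between these layers that meets it. Its other end is a transposition image of a good tuple, so it is in $R$, and it is good by Fact 3. By connectivity, the whole layer $j$ lies in $R$.

So every $x\in F$ has $\sum_{u\ne v}\chi(x_u)\chi(x_v)=(k-2|x|)^2-k\ge3k$. Hence some $u\ne v$ satisfy $\sum_{x\in F}\chi(x_u)\chi(x_v)\ge3|F|/k$. Use a single constraint with terminals in positions $u,v$. If $F_{\alpha\beta}$ counts the forbidden tuples with $(x_u,x_v)=(\alpha,\beta)$, then the function has entries $2^{k-2}-F_{\alpha\beta}$. Its determinant is
\[-2^{k-2}(F_{00}+F_{11}-F_{01}-F_{10})+F_{00}F_{11}-F_{01}F_{10}\le-2^{k-2}\cdot3|F|/k+|F|^2<0.\qedhere\]
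\end{proof}

\section{Coexistence and a negative correlation give a cut pair}\label{sec:engine}

\begin{theorem}\label{thm:engine}
Let $R$ have arity $k$ and $(m,D)$-coexistence, where $m\le k$. Suppose that $R$ $d$-realises a matrix $M$ with $\det M<0$, and that the entries of $P=MM^\tr$ are positive and within a factor $3^{1/m}$ of each other. Then $R$ $(D+O(kd))$-realises both functions of a cut pair.
\end{theorem}
\begin{proof}
The matrices $P$ and $Q=(PM)\circ(PM)^\tr$ are symmetric and positive, with $\det P>0>\det Q$. They, and all powers $P^n$, are $O(d)$-realisable. If $P_{00}=P_{11}$, then $P(x,y)\propto1+\beta\chi(x)\chi(y)$ with $0<\beta<1$. This holds when $R$ is self-dual, and then also $Q(x,y)\propto1-\beta'\chi(x)\chi(y)$ with $0<\beta'<1$.

\medskip\noindent\textbf{Step 1: choosing the weight $g$.}
Suppose first that $R$ is not self-dual. We claim that it $O(d)$-realises a positive non-constant unary function $h$. If $P_{00}\ne P_{11}$, take $h=P\mathbf 1$. Otherwise, note that $R$ has a non-zero Fourier coefficient at a set of odd size. Sum out the other coordinates to get a function of odd arity whose top coefficient is non-zero. While the arity exceeds one, sum out two variables, with or without first joining them by $P$. Since $\chi(x)\chi(y)$ is a linear combination of $1$ and $P(x,y)$, one of these choices keeps the top coefficient non-zero. Finally apply the matrix $P$ to the resulting unary function. This gives $h$.

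Let $v,w$ be orthonormal eigenvectors of $P$, where $v$ is positive, and let $\lambda\in(0,1)$ be the ratio of the eigenvalues. One of $\mathbf 1$ and $h$ is not an eigenvector; call it $u_0$. Then
\[u_n:=P^nu_0\propto v+\kappa\lambda^nw\quad\text{for some }\kappa\ne0,\qquad P^n\propto vv^\tr+\lambda^nww^\tr.\]
Let $g(X)=\prod_{i=1}^mu_n(X_i)$. If $R$ is self-dual, instead let $g(X)=\prod_{i<j}P^{2n}(X_i,X_j)$.

Here $n$ is a large integer, specified in Step 3 in terms of $P$, $u_0$ and $m$ only. The entries of $v$ are within a factor $3^{1/m}$, so for large $n$ a multiple of $g$ has values in $[\frac14,1]$. We call the factors of $g$ \emph{background factors}.

Attach $g$ to all blocks of the instances given by coexistence, and apply Lemma~\ref{lem:ramsey}. We get a measure $\nu$ on distributions on $\{0,1\}^m$, not a point mass, such that $\int\mu^{\otimes r}d\nu$ is $(D+O(kd))$-realisable for every $r$. \emph{It remains realisable after division by any background factors of its $r$ ports}, since we can omit those factors from the instances. Below, each variable of a port receives $O(1)$ further functions that are $O(d)$-realisable, so the degree bound is preserved.

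\medskip\noindent\textbf{Step 2: reducing the phase to one number.}
Choose a minimal $S\subseteq[m]$ such that the marginal $\mu_S$ is not constant on the support of $\nu$. By minimality, $\mu_S=\mu^\circ+t\chi_S$, where the function $\mu^\circ$ is fixed and only the number $t$ varies. Choose $S'\subseteq S$ as follows.
\begin{itemize}
\item[(A)] If $R$ is not self-dual, take $|S'|=1$.
\item[(B)] If $R$ is self-dual and $|S|$ is even, take $|S'|=2$.
\item[(C)] If $R$ is self-dual and $|S|$ is odd, take $|S'|=1$.
\end{itemize}
In each port, apply $h$ to every variable of $S\setminus S'$ in case (A), and apply $P$ along a perfect matching of $S\setminus S'$ in the other cases. Then sum out all variables outside $S'$. The applied function has non-zero top coefficient on $S\setminus S'$, so $t\chi_S$ becomes a fixed non-zero multiple of $t\chi_{S'}$. This term has total mass zero, so the normalising constant does not depend on $t$. We may therefore assume that a port consists of the variables $S'$ only, and that $\nu$ is still not a point mass. The background factor on $S'$, in cases (A) and (B), can still be removed.

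The \emph{spin} $\xi$ of a port is the parity of its variables. In case (B), the one-variable marginals do not depend on $t$, so they are uniform by self-duality. Thus each $\mu$ is invariant under complementing the port. In all cases, $\mu$ is determined by the law of $\xi$.

Let $\zeta(\xi)=w(\xi)/v(\xi)$ in case (A), and $\zeta(\xi)=\chi(\xi)$ otherwise. Parametrise $\mu=\mu_s$ by $s=\mathbb E_\mu\zeta$, and regard $\nu$ as a measure on the interval $[\min\zeta,\max\zeta]$. Let $s_0<s_1$ be the extreme points of its support.

\medskip\noindent\textbf{Step 3: reducing to two phases.}
In cases (A) and (B) we show that there is $\Lambda\ge1$ such that, for every $\omega>0$, there is $\omega'\in[\omega,\Lambda\omega]$ for which
\begin{equation}\label{eq:two}
\mu_{s_0}^{\otimes r}+\omega'\mu_{s_1}^{\otimes r}\quad\text{is realisable for all }r.
\end{equation}
In case (B), put $\lambda=\beta^2$, $\kappa=1$ and $u_n=P^{2n}(x_1,x_2)\propto1+\lambda^n\zeta$. In both cases let $\epsilon=\lambda^n$. We use spare ports, which are then summed out, in two ways.
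\begin{itemize}
\item Remove $u_n$ from two spare ports and join their corresponding variables by $P^n$. After averaging over complementation in case (B), this applies a multiple of
\[\frac{1+\epsilon\zeta(\xi)\zeta(\xi')}{(1+\kappa\epsilon\zeta(\xi))(1+\kappa\epsilon\zeta(\xi'))}.\]
So it multiplies $d\nu(s)$ by $e^{\varphi(s)}$, where $\varphi(s)=\epsilon(s^2-2\kappa s)+O(\epsilon^2)$.
\item Replace $u_n$ by $u_{n\pm1}$ on one spare port. Up to a constant, this multiplies $d\nu(s)$ by $e^{\psi_\pm(s)}$, where $\psi_\pm(s)=\epsilon\kappa(\lambda^{\pm1}-1)s+O(\epsilon^2)$.
\end{itemize}
These multipliers are polynomials in $s$ of degree at most two, so the error bounds also hold for the first two derivatives. They do not involve $\nu$. The leading terms of $\psi_+$ and $\psi_-$ have slopes of opposite signs. We can therefore fix an integer $C_3$, and then $n$, such that $\varphi+C_3\psi_+$ and $\varphi+C_3\psi_-$ are strictly monotone in opposite directions, and $(\varphi+y\psi_\pm)''\ge\epsilon$ for $0\le y\le C_3$.

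For integers $N\ge1$ and $|l|\le C_3N$, we can reweight $\nu$ by $e^{E}$, where $E=N\varphi+|l|\psi_{\mathrm{sign}(l)}$. Consider the ratio of the resulting masses of the upper and lower halves of $[s_0,s_1]$. As $N\to\infty$, it tends to $0$ at one end of the range of $l$ and to $\infty$ at the other. Changing $l$ by one changes it by at most a constant factor $\Lambda$. So for large $N$, some $l$ puts it in $[\omega,\Lambda\omega]$.

Since $E''\ge\epsilon N$, on $[s_0+\delta,s_1-\delta]$ the function $E$ is below $\max\{E(s_0),E(s_1)\}$ by at least $\epsilon N\delta^2/2$. Since $|E'|=O(N)$, it is within half that amount of the maximum on a neighbourhood of the maximising endpoint, of a size independent of $N$. This neighbourhood has positive $\nu$-measure. So the normalised measures concentrate at $\{s_0,s_1\}$, and a subsequential limit gives~\eqref{eq:two}.

In case (C), self-duality makes all odd moments of $s$ vanish, so $\nu$ is symmetric and $s_0=-s_1$. Joining two spare ports by $P$ multiplies $d\nu(s)$ by $1+\beta s^2$. Repeating this gives~\eqref{eq:two} with $\omega'=1$.

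\medskip\noindent\textbf{Step 4: the cut pair.}
Define a \emph{link} between two ports to be $Q(x,y)$ in cases (A) and (C), and $Q(x_1,y_1)P(x_2,y_2)$ in case (B). The latter averages to a multiple of $1-\beta\beta'\chi(\xi)\chi(\xi')$. So in every case a link acts on the spins as a positive symmetric matrix with negative determinant. Let $K_{ij}$ be its expectation under $\mu_{s_i}\otimes\mu_{s_j}$. Since $s_0\ne s_1$, we have $K_{01}^2>K_{00}K_{11}$.

For an integer $T$, put $\omega=(K_{00}/K_{11})^{3T/2}$, which is $1$ in case (C); there we take $\Lambda=1$. Let $V$ be the function~\eqref{eq:two} on three groups of $T$ ports, and let $L$ consist of $T$ disjoint links. With $\rho=(K_{01}^2/(K_{00}K_{11}))^{T/2}$,
\[Z_G(V,L)=K_{00}^{3T|V(G)|/2}\sum_{\sigma:V(G)\to\{0,1\}}(\omega'/\omega)^{|\sigma|}\rho^{\mathrm{cut}(\sigma)}.\]
The sum lies between $\rho^{\mathrm{mc}(G)}$ and $(2\Lambda)^{|V(G)|}\rho^{\mathrm{mc}(G)}$. As $\Lambda$ does not depend on $T$, the pair $(V,L)$ is a cut pair for large $T$.
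\end{proof}

\section{The case where pinning or equality is available}\label{sec:eq}

\subsection{Approximate equality suffices}

\begin{lemma}\label{lem:qual}
Every relation that is neither affine nor in $\IM$ realises a cut pair, if no bound is placed on the degree.
\end{lemma}
\begin{proof}
For $\NAND_2$ and $\OR_2$, apply Lemma~\ref{lem:bit} and Theorem~\ref{thm:engine}, taking $M$ to be the relation itself. In general, take $g$ from Lemma~\ref{lem:GGY} and scale $H=g\circ g^\tr$ so that $H_{01}=1$. Its diagonal entries lie in $[0,1]$, and they are neither both $0$ nor both $1$. So its entrywise powers converge to $\NAND_2$, $\OR_2$ or $\XOR$.

Only $\XOR$ needs further argument. It realises $\EQ$, and hence ternary equality $V$. The matrix $H^3$ is positive and has negative determinant. Let $L(x,y)=\bigl(H^3(x,y)H^3(\bar x,\bar y)\bigr)^T$. Then $L_{00}=L_{11}$ and $\rho=L_{01}/L_{00}\to\infty$ as $T\to\infty$. Since $Z_G(V,L)=L_{00}^{3n/2}\sum_\sigma\rho^{\mathrm{cut}(\sigma)}$, this is a cut pair for large $T$.
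\end{proof}

\begin{lemma}\label{lem:eq}
There is an absolute $\eta_0>0$ such that the following holds, with or without repeats. Let $\Gamma$ have arity at most $k$ and fall under Item 3 of Theorem~\ref{thm:main}. If $\Gamma$ $d$-realises an $(\eta_0/k)$-copy of $\EQ$, $\NAND_2$ or $\OR_2$, then the hardness conclusion of Item 3 holds at degree $O(d)$.
\end{lemma}
\begin{proof}
For $\NAND_2$ or $\OR_2$, fix gadgets over that relation that give a cut pair within half its tolerance. Substitute the copy for each constraint and apply Lemma~\ref{lem:cut}.

For $\EQ$, take three tuples that witness that a relation of $\Gamma$ is not affine. Identify coordinates on which each of the three tuples is constant. This gives a non-affine relation of arity at most $8$. In the same way we get a relation outside $\IM$ of arity at most $4$. Their Cartesian product $R_0$ is neither affine nor in $\IM$. There are finitely many possible $R_0$. For each, use Lemma~\ref{lem:qual} to fix gadgets that give a cut pair within half its tolerance.

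Rewritten over $\Gamma$, these gadgets have $O(1)$ variables and $O(k)$ occurrences. Replace each variable by a path with one new variable per occurrence, and one more if it is a terminal. Join consecutive variables by the $\eta$-copy of $\EQ$, where $\eta=\eta_0/k$. This removes the repeats, and the degree is at most $2d+1$. An assignment is determined by the first value on each path and the set of path edges with unequal ends. So the functions change by $O((1+2\eta)^{O(k)}-1)=O(\eta_0)$. For small $\eta_0$, Lemma~\ref{lem:cut} applies.
\end{proof}

\subsection{Pinning and restrictions}

The next two lemmas are quantitative versions of arguments of the kind used in~\cite{DGJR,GG}.

\begin{lemma}\label{lem:pineq}
Let $R$ have arity $r$, let $a_i+b_i>0$, let $T\geq1$, and put $\eta=\bigl(c_i/(c_i+\max\{a_i,b_i\})\bigr)^T$. Then $R$ $2T$-realises a $2^r\eta$-copy of $\EQ$, $\delta_0$ or $\delta_1$. In the gadgets, variables in positions other than $i$ have degree $2$.
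\end{lemma}
\begin{proof}
Assume that $a_i\ge b_i$. Two constraints that share all variables except in position $i$ have the function $\left(\begin{smallmatrix}a_i+c_i&c_i\\c_i&b_i+c_i\end{smallmatrix}\right)$. Taking $T$ copies in parallel gives a multiple of $H=\left(\begin{smallmatrix}1&\eta\\\eta&y\end{smallmatrix}\right)$. If $a_i=b_i$, then $y=1$ and we are done. Otherwise $y\le1-2^{-r}$. After scaling, $H^n\mathbf 1$ converges to an eigenvector $(1,t)$ with eigenvalue at least $1$. So $t\le\eta+yt$, which gives $t\le2^r\eta$.
\end{proof}

A \emph{restriction} of $R$ is obtained by fixing some coordinates. It is a \emph{$0$-restriction} if they are all fixed to $0$. We identify tuples with their sets of ones.

\begin{lemma}\label{lem:restr}
Let $R$ be non-affine.
\begin{enumerate}
\item Some restriction of $R$ is a binary relation with three tuples, or has arity at least two and the form $\{x,\bar x\}$.
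\item Some $0$-restriction of $R$, of arity $t$ say, is one of: (i) $\{\mathbf 1\}$, with $t\ge1$; (ii) $\NAND_t$, with $t\ge2$; (iii) $\{x:x_N=\mathbf 0\}\cup\{\mathbf 1\}$, with $t\ge2$ and $\emptyset\ne N\subseteq[t]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $R$ is non-empty and is not a subcube. If $R$ is disconnected in the hypercube, take a closest pair of members in different components. The subcube that they span contains no other member. Now suppose that $R$ is connected and that no square contains exactly three members. Then the set of directions in which one can move within $R$ is the same at adjacent members, so $R$ is a subcube. This contradiction proves Item 1.

If $\mathbf 0\notin R$, restricting to a minimal member gives (i). If some minimal non-member has size at least two, restricting to it gives (ii). Otherwise let $N_0=\{i:e_i\notin R\}$. All sets disjoint from $N_0$ are members. As $R$ is not a subcube, some member meets $N_0$, and restricting to a minimal such member gives (iii).
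\end{proof}

\begin{lemma}\label{lem:frompin}
Let $k$ be large, let $R$ be non-affine of arity $k$, and let $0\le\eta\le2^{-10k}$. Suppose that $R$ $d$-realises an $\eta$-copy of $\delta_0$ or $\delta_1$. Then it $O(d+k)$-realises a $2^{3k}\eta$-copy of $\EQ$, or it $O(d)$-realises a $2^{3k}\eta$-copy of $\NAND_t$ or $\OR_t$ for some $2\le t\le k$.
\end{lemma}
\begin{proof}
By symmetry we have $\delta_0$, and hence the $0$-restriction in Lemma~\ref{lem:restr}. In case (ii) we are done. In case (iii), apply it to all $t$ cyclic shifts of $t$ variables. Exactly the two constant tuples survive, and summing out $t-2$ variables gives $\EQ$. In case (i), summing out $t-1$ variables gives $\delta_1$, so the restriction in Item 1 of Lemma~\ref{lem:restr} is available. It is $\NAND_2$ or $\OR_2$, or an implication, or $\{x,\bar x\}$. An implication applied in both directions gives $\EQ$. So do two copies of $\{x,\bar x\}$ that share all but one variable.

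There are at most two rounds of pinning, multiplying and summing out. These operations increase the error by factors of at most $3k$, $2k$ and $2^k$ respectively, and $(6k^22^k)^2\le2^{3k}$.
\end{proof}

\subsection{Repeated variables}\label{sec:rep}

Let $k$ be large, $m=\lceil\frac1{10}\log_2k\rceil$ and $T=\lceil\sqrt k\rceil$. To \emph{compress} a set of at most $k$ coordinates, split it into groups of size at most $\lceil k/m\rceil$ and use one variable per group. With at most $m+3$ groups, we can make the groups respect any given partition into two classes. An error is \emph{negligible} if it is at most $\exp(-k^{\Omega(1)})$, and a \emph{close copy} is one with negligible error. Note that $(1-2^{-m-4})^T$ is negligible. Errors stay negligible when we pin $k$ variables, sum out $m+3$ variables, or take $T$ parallel copies, since each of these multiplies them by a polynomial in $k$.

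\begin{theorem}\label{thm:rep}
With repeats, every non-affine relation $R$ of arity at most $k$ $O(k/\log k)$-realises a close copy of $\EQ$, $\NAND_2$ or $\OR_2$.
\end{theorem}
\begin{proof}
In every gadget below, a group variable appears in at most two constraints and every other variable has degree $O(T)$. This gives the degree bound.

Choose $x\in R$ and $i$ with $x\oplus e_i\notin R$. Compress the other coordinates, respecting the values of $x$. The new relation has arity at most $m+4$, with $a_i+b_i\ge1$ and $c_i\le2^{m+3}$. Lemma~\ref{lem:pineq} gives a close copy of $\EQ$, $\delta_0$ or $\delta_1$. By symmetry we may assume that it is $\delta_0$. Pinning one new variable per fixed coordinate gives a close copy of the $0$-restriction in Lemma~\ref{lem:restr}. We now keep one or two of its coordinates, and compress and sum out the rest.
\begin{itemize}
\item In case (i), keep one coordinate. This gives $\delta_1$.
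\item In case (ii), keep two. This gives a multiple of $\left(\begin{smallmatrix}1&1\\1&1-2^{-j}\end{smallmatrix}\right)$ with $0\le j\le m+3$, and $T$ parallel copies give $\NAND_2$.
\item In case (iii) with $N=[t]$, keep two. This gives $\EQ$.
\item In case (iii) with $N\ne[t]$, keep one coordinate outside $N$ and let the groups respect $N$. This gives the unary function $(2^j,2^j+1)$ with $j\le m+3$, and $T$ copies give $\delta_1$.
\end{itemize}
It remains to treat the case where we have close copies of both $\delta_0$ and $\delta_1$. Use Item 1 of Lemma~\ref{lem:restr} as in the proof of Lemma~\ref{lem:frompin}. If the restriction is $\{x,\bar x\}$, first compress the shared coordinates, respecting the values of $x$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first assemble the repeat-free constructions.

\begin{theorem}\label{thm:norep}
Let $k$ be even and sufficiently large. Every non-affine relation $R$ of arity at most $k$ $O(2^{k/2})$-realises a cut pair or a $2^{-k}$-copy of $\EQ$.
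\end{theorem}
\begin{proof}
Pad $R$ with unconstrained coordinates so that its arity is $k$, and let $q=2^{k/2}$.

\smallskip\noindent\textbf{Case 1.} \emph{No coordinate is rigid and $p\le k^{-7}$.}
If $|F|\le q/200$, then Lemma~\ref{lem:half} gives $(k/2,O(q))$-coexistence. Otherwise $p>1/(200q)$, and Lemma~\ref{lem:iso} gives a soft coordinate with $c_i/(a_i+b_i)\le\max\{400q,k2^{k/4}\}$. Lemma~\ref{lem:bit} then gives $(1,O(q))$-coexistence. For the matrix $M$ of Theorem~\ref{thm:sign}, the entries of $MM^\tr$ are within a factor $1+O(k^{-4})\le3^{2/k}$. So Theorem~\ref{thm:engine} gives a cut pair at degree $O(q+k^5)=O(q)$.

\smallskip\noindent\textbf{Case 2.} \emph{No coordinate is rigid and $p>k^{-7}$.}
Lemma~\ref{lem:iso} gives a soft coordinate with $c_i/(a_i+b_i)\le k^8$. Apply Lemma~\ref{lem:pineq} with $T=k^{11}$, so that $\eta\le2^{-k^3/2}$, and then Lemma~\ref{lem:frompin} if needed. At degree $O(k^{11})$ we get a $2^{-k^2}$-copy of $\EQ$, $\NAND_t$ or $\OR_t$. For $\EQ$ we are done, and by symmetry it remains to treat $\NAND_t$.

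Averaging over $t-2$ variables gives a $2^{-k^2}$-copy $M$ of $\left(\begin{smallmatrix}1&1\\1&1-2^{2-t}\end{smallmatrix}\right)$. So $\det M<0$, and the entries of $MM^\tr$ are within a factor $3$. Lemma~\ref{lem:bit} gives $(1,O(k^8))$-coexistence, and Theorem~\ref{thm:engine} gives a cut pair at degree $O(k^{12})=O(q)$.

\smallskip\noindent\textbf{Case 3.} \emph{Some coordinate is rigid.}
Apply Lemma~\ref{lem:pineq} to it with $T=1$, so that $\eta=0$, and then Lemma~\ref{lem:frompin} if needed. Either $R$ $O(k)$-realises $\EQ$, or it $O(1)$-realises $\NAND_t$ or $\OR_t$ with $2\le t\le k$. These two relations are non-affine and have no rigid coordinate, so Case 1 or Case 2 applies to them. Substituting gadgets over $R$ multiplies the degree by $O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Item 1 is Gaussian elimination. For the bounds involving $C$, we may assume that $k$ is even and large, by increasing $k$ and $C$.

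\smallskip\noindent\emph{Item 2.}
By~\cite{DGJ}, the problem without a degree bound is $\BIS$-equivalent, so only hardness needs proof. Let $R\in\Gamma$ be non-affine. Delete its constant coordinates, which can always be filled with new variables. Then $R$ is defined by a preorder $\Rightarrow$ on its coordinates, and it contains $\mathbf 0$ and $\mathbf 1$. As $R$ is not affine, there are $i,j$ with $i\Rightarrow j$ and $j\not\Rightarrow i$.

Without repeats, order the coordinates so that $i=1$ and $j=2$, and apply $R$ to all cyclic shifts of one tuple of variables. Exactly the two constant assignments survive. This is a gadget of degree at most $k$ whose function is exactly $\EQ$. In an arbitrary instance, replace each variable by a path of copies joined by this gadget, with one copy per occurrence. The count is unchanged, and the new instance is repeat-free with degree at most $2k+1$.

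With repeats, we use the notation of Section~\ref{sec:rep}. Keep $i,j$, and compress and sum out the other coordinates. Applying the result in both directions gives a diagonal matrix $E$ with diagonal entries in $[1,4^{m+3}]$.

Next, let $K$ be an equivalence class of the preorder that is implied by $j$ and implies nothing outside itself. Then $i\notin K$. Keep one coordinate of $K$, and compress and sum out the others, with groups respecting $K$. Call the resulting unary function $u$. Changing $K$ from $0$ to $1$ is an injection on satisfying assignments, and it misses $\mathbf 1$ because $i$ implies $K$. So $u(1)\ge u(0)+1$, while $u(0)\le2^{m+3}$.

Take a path of $\ell$ variables joined by $E$, with $T$ copies of $u$ on each. All these variables must agree. The ratio of the weights of $0$ and $1$ is at most
\[\bigl(4^{m+3}(1+2^{-m-3})^{-T}\bigr)^\ell\le2^{-\ell}.\]
So a gadget of size $O_\Gamma(\ell)$ and degree $O(k/\log k)$ gives a known multiple of $(y,1)$ with $y\le2^{-\ell}$. The same construction works with $0$ and $1$ exchanged.

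By~\cite{DGJR}, $\CSP_6(\Gamma\cup\{\delta_0,\delta_1\})$ is $\BIS$-hard. In an $n$-variable instance $I$ of this problem, replace each $\delta_0$ and $\delta_1$ by the corresponding gadget. The degree is $O(k/\log k)$, and the count, divided by a known number, lies in $[Z_I,Z_I+2^{n-\ell}]$. Since $Z_I$ is an integer, taking $\ell=n+\lceil\log_2(1/\epsilon)\rceil+O(1)$ for accuracy $\epsilon$ gives an AP-reduction.

\smallskip\noindent\emph{Item 3.}
Let $R\in\Gamma$ be non-affine. Without repeats, apply Theorem~\ref{thm:norep}, followed by Lemma~\ref{lem:cut} or Lemma~\ref{lem:eq}. With repeats, apply Theorem~\ref{thm:rep}, followed by Lemma~\ref{lem:eq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
For $k\geq2$, the relation $\NAND_k$ has $2^k-1$ tuples, so it is not affine, and it is not closed under $\vee$. The repeat-free FPRAS is~\cite[Corollary 1.2]{HSZ}.

With repeats, we use the theorem of Liu et al.~\cite{LWYZZ}. It gives an FPRAS whenever each constraint is violated by a uniformly random assignment with probability at most $p$, each constraint shares variables with at most $D$ others, and $4ep(D+1)^2\le1$. Suppose that $1\le\Delta\le k/(5\log_2k)$, which forces $k>4e$. Each constraint has at least $k/\Delta\ge5\log_2k$ distinct variables, so $p\le k^{-5}$. Also $D+1\le k\Delta\le k^2$. Hence $4ep(D+1)^2\le4e/k\le1$.
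\end{proof}

\end{document}
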